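\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\def\cK{\mathcal K}
\def\cO{\mathcal O}
\def\R{\mathbb R}
\def\SS{\mathbb S}
\def\p{\partial}
\def\ve{\varepsilon}
\def\la{\lambda}
\def\bn{\mathbf n}
\def\sgn{\operatorname{sgn}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Blowup for all compactly supported data of 2-D quasilinear\\ wave equations in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In [B. Ding, F. Hou, H. Yin, arXiv:2606.13996], the sharp lifespan of small radial solutions of $\p_t^2u-c^2(\p_tu)\Delta u=0$ outside a disc is determined. For data of arbitrary size, the known multidimensional blowup theorems for this equation, beginning with John's, need a sign condition on the data. We show that no condition is needed for the Dirichlet problem outside a star-shaped planar obstacle. For a class of monotone speeds which includes all polytropic laws, every nonzero compactly supported datum has a finite lifespan. The lifespan is bounded in terms of the energy and the radius of the support alone. The reason is that a planar Dirichlet obstacle eventually absorbs all of the initial mass, whereas a fixed part of the energy escapes and produces positive mass at every scale. We also consider general variational equations whose quadratic null symbol changes sign and has simple zeros. For these we prove that the amplitude of a nonzero global solution cannot eventually stay below a universal threshold. Neither result assumes any bound on second derivatives.

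\vskip 0.2cm\noindent
\textbf{Keywords.} Quasilinear wave equation, exterior domain, large data, lifespan, test function, Morawetz identity

\vskip 0.2cm\noindent
\textbf{2020 Mathematics Subject Classification.} 35L20, 35L72, 35B44
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $\cO\subset\R^2$ be a compact obstacle with smooth boundary which contains the origin in its interior, and put $\cK=\R^2\setminus\cO$. We assume throughout that $\cO$ is star-shaped, that is, $x\cdot\bn\ge0$ on $\p\cK$, where $\bn$ is the unit normal pointing into $\cK$. Consider the initial boundary value problem
\begin{equation}\label{model}
\left\{
\begin{aligned}
&\p_t^2u-c^2(\p_tu)\Delta u=0, && (t,x)\in[0,T)\times\cK,\\
&u=0, && (t,x)\in[0,T)\times\p\cK,\\
&(u,\p_tu)(0,x)=(u_0,u_1)(x), && x\in\cK.
\end{aligned}
\right.
\end{equation}
The data vanish for $|x|\ge M_0$, where $M_0\ge1$ and $\cO\subset\{|x|<M_0\}$. The speed $c$ is smooth and positive on an open interval $I=(v_-,v_+)\ni0$. A \emph{solution} on $[0,T)$ is a function $u\in C^2([0,T)\times\overline\cK)$ which satisfies \eqref{model} and has $\p_tu\in I$. It is \emph{global} if $T=\infty$.

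We suppose that the equation is genuinely nonlinear:
\begin{equation}\label{GN}
c(0)=1,\qquad c'(0)>0,\qquad c'\ge0\ \text{ on } I.
\end{equation}
Decreasing speeds reduce to this case under $u\mapsto-u$. At the ends of $I$ we require
\begin{equation}\label{ends}
\int_{v_-}^0\frac{dv}{c^2(v)}<\infty,\qquad\text{and}\qquad \lim_{v\to\infty}c(v)=\infty\ \text{ if } v_+=\infty.
\end{equation}
The energy of the data is
\begin{equation}\label{energy}
E=\int_{\cK}\Big(\int_0^{u_1(x)}\frac{v\,dv}{c^2(v)}+\frac12|\nabla u_0|^2\Big)dx.
\end{equation}
It is positive unless $(u_0,u_1)\equiv0$.

\begin{theorem}\label{thm1}
Assume \eqref{GN} and \eqref{ends}. If $(u_0,u_1)\not\equiv0$, then problem \eqref{model} has no global solution. More precisely, if a solution exists on $[0,T)$, then
\begin{equation}\label{lifespan}
T\le\exp\big(C(1+E^{-1/2})\big),
\end{equation}
where $C$ depends only on $c$, $I$, $\cO$ and $M_0$.
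\end{theorem}

No smallness, symmetry, sign or nondegeneracy condition is imposed on the data.

Condition \eqref{ends} holds automatically when $I$ is bounded and $c$ is bounded away from zero on $I$. Since the energy is conserved, we may also start from any later time. This gives the following statement, in which \eqref{ends} does not appear.

\begin{corollary}\label{cor}
Assume \eqref{GN}, and let $u$ be a global solution of \eqref{model}. If there is $t_0\ge0$ such that $\p_tu$ takes its values in a compact subset of $I$ for $t\ge t_0$, then $u\equiv0$.
\end{corollary}

Our second result concerns general variational equations. Let $L$ be smooth on an open neighborhood of $0$ in $\R^3$, with
\begin{equation}\label{Lagr}
L(z)=\frac12(z_0^2-z_1^2-z_2^2)+\frac16Q(z,z,z)+O(|z|^4),
\end{equation}
where $Q(a,b,z)=\sum Q^{\alpha\beta\mu}a_\alpha b_\beta z_\mu$ is a symmetric trilinear form. Consider
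\begin{equation}\label{general}
\left\{
\begin{aligned}
&\sum_{\alpha=0}^2\p_\alpha\big(L_{z_\alpha}(\p u)\big)=0, && (t,x)\in[0,T)\times\cK,\\
&u=0, && (t,x)\in[0,T)\times\p\cK,\\
&(u,\p_tu)(0,x)=(u_0,u_1)(x), && x\in\cK.
\end{aligned}
\right.
\end{equation}
The data are again compactly supported, and solutions are again of class $C^2$. Up to cubic terms the equation is $\Box u+\sum Q^{\alpha\beta\mu}\p^2_{\alpha\beta}u\,\p_\mu u=0$. Its null symbol is
\[
Q_{1st}(\omega)=Q(\tilde\omega,\tilde\omega,\tilde\omega),\qquad \tilde\omega=(-1,\omega),\quad\omega\in\SS^1.
\]
The symbol of \eqref{model} is the nonzero constant $2c'(0)$. In the next theorem the symbol changes sign.

\begin{theorem}\label{thm2}
Suppose that $Q_{1st}$ has a zero on $\SS^1$ and that all its zeros are simple. Then there is $\delta_0>0$, depending only on $L$ and $\cO$, such that every global solution of \eqref{general} with nonzero compactly supported data satisfies
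\[
\limsup_{t\to\infty}\|\p u(t)\|_{L^\infty(\cK)}\ge\delta_0.
\]
\end{theorem}

\begin{remark}
Conditions \eqref{GN} and \eqref{ends} hold for
\[
c^2(v)=(1+\gamma v)^{1-1/\gamma},\qquad I=(-1/\gamma,\infty),\qquad\gamma>1.
\]
With $\rho=(1+\gamma\p_tu)^{1/\gamma}$ and $m=-\nabla u$, the equation becomes the nonlinear wave system \cite{CKK}
\[
\p_t\rho+\operatorname{div}m=0,\qquad \p_tm+\nabla(\rho^\gamma/\gamma)=0.
\]
Here $I$ is the whole range $\rho>0$, so Theorem \ref{thm1} involves no restriction on the amplitude.

Corollary \ref{cor} also applies to $\Box u=\p_tu\,\Delta u$ and to the Westervelt equation $\Box u=2\p_tu\,\p_t^2u$. For these two equations it does not exclude a global solution which becomes unbounded, or whose speed degenerates, as $t\to\infty$.
\end{remark}

\begin{remark}
The hypothesis of Theorem \ref{thm2} is open in $Q$, and it is dense among the forms whose symbol changes sign. For the equation $\p_t^2u=\operatorname{div}V'(\nabla u)$ of anisotropic elastic shear, the symbol is odd. The hypothesis then says that the cubic part of $V$ has no repeated real linear factor. The number $\delta_0$ does not depend on the size of the support or on $\p^2u$.
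\end{remark}

\begin{remark}
Some hypothesis on the nonlinearity is necessary. If $c'(0)=c''(0)=0$, then both null conditions hold, and small smooth solutions are global by \cite{HYY}.
\end{remark}

\begin{remark}
We prove that classical solutions cease to exist, but we do not describe the singularity. The bound \eqref{lifespan} is uniform over all data of given energy and support. It is not sharp for a fixed small profile of size $\ve$, where the expected order is $\ve^{-2}$.

Our method does not settle the Neumann problem or the Cauchy problem for the equation in \eqref{model}. Nor does it treat a general Lagrangian whose symbol has no zero.
\end{remark}

\subsection{Previous results}

The following table lists the kinds of data for which breakdown has been proved for genuinely nonlinear quasilinear waves.

\begin{center}
\renewcommand\arraystretch{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
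Domain & Size of data & Further conditions & Reference\\
\hline
$\R$ & small & none & \cite{Lax,John74}\\
\hline
$\R^3$ & small & radial & \cite{John85}\\
\hline
$\R^2$, $\R^3$ & small & nondegeneracy or compression & \cite{Alinhac,Chr}\\
\hline
$\R^3$ (Euler) & small & irrotational & \cite{KWYY}\\
\hline
exterior of a disc & small & radial & \cite{DHY}\\
\hline
$\R^2$, $\R^3$ & arbitrary & sign conditions & \cite{John80,John81,Sideris,Rammaha}\\
\hline
planar exterior, Dirichlet & arbitrary & none & Theorem \ref{thm1}\\
\hline
\end{tabular}
\end{center}

$\bullet$ In one dimension, Lax \cite{Lax} and John \cite{John74} showed that small nonzero compactly supported data lead to blowup. Their proofs follow a Riccati equation along characteristics.

\vskip 0.1cm
$\bullet$ For small data in the whole space, the lower bound for the lifespan is given by the Friedlander radiation field \cite{Hormander}. Alinhac \cite{Alinhac} proved its sharpness in the plane under a nondegeneracy condition. Christodoulou \cite{Chr} described shock formation for 3-D fluids. Klainerman, Wang, Yang and Yu \cite{KWYY} removed the compression hypothesis for small irrotational 3-D Euler flows.

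\vskip 0.1cm
$\bullet$ For small data outside a planar obstacle, Lai, Ren and Xu \cite{LRX} obtained the lower bound $\ve^{-2}$ up to logarithms. Ding, Hou and Yin \cite{DHY} proved the sharp lower bound for convex obstacles, and the matching upper bound for radial solutions of \eqref{model}. Hou and Yin \cite{HY} treated the case where only the second null condition fails. They also announced the exact small data limit without symmetry.

\vskip 0.1cm
$\bullet$ For data of arbitrary size, the closest result is due to John \cite{John80,John81}. He considered $\Box u=\p_tF(\p_tu)$ in $\R^3$, where $F(0)=F'(0)=0$ and $\inf F''>0$. He proved that a global solution with compactly supported data vanishes, provided that the \emph{mass} $\int(u_1-F(u_1))dx$ is nonnegative. (For the fully nonlinear equation $\Box u=F(\p_t^2u)$ he needed no such condition, since $\p_tu$ then has zero mass.) Sideris \cite{Sideris} and Rammaha \cite{Rammaha} proved blowup for the Euler equations under positivity conditions near the front of the disturbance.

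\vskip 0.1cm
Thus data of negative mass, such as a pure rarefaction, lie outside the scope of these large data theorems. We know of no earlier multidimensional result for the equation in \eqref{model} which covers all compactly supported data.

\subsection{Sketches of proofs}

Put $G(v)=\int_0^vc^{-2}$ and $p=G(\p_tu)$. Then \eqref{model} reads
\begin{equation}\label{system}
\p_tp=\Delta u,\qquad \p_tu=p+N(p),
\end{equation}
where $N\ge0$ by \eqref{GN}. Let $\phi_\la>0$ solve $\Delta\phi_\la=\la^2\phi_\la$ in $\cK$ and vanish on $\p\cK$. The weighted mass
\[
W(t)=e^{-\la t}\int_\cK(p+\la u)\phi_\la\,dx
\]
is then nondecreasing. Once it is positive, finite speed of propagation forces blowup. This much is the mechanism of John and Sideris, written with exponential test functions as in \cite{YZ,ZH}. The new point is that $W$ always becomes positive, if $\la$ is small enough.

\vskip 0.2cm
{\bf $\bullet$ The obstacle absorbs the initial mass}
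\vskip 0.1cm

Normalize $\phi_\la$ to be of order one at distance $1/\la$. Because the fundamental solution in the plane is logarithmic, $\phi_\la$ is then $O(1/|\ln\la|)$ on the support of the data. Hence $W(0)\to0$ as $\la\to0$, whatever the sign of the mass. This fails in the whole plane, for the Neumann condition, and in three dimensions. The logarithmic degeneration of $\phi_\la$ is well known, and in semilinear problems it is a loss which has to be controlled (see \cite{LLWW}). Here it works in our favor.

\vskip 0.2cm
{\bf $\bullet$ A fixed part of the energy escapes}
\vskip 0.1cm

We use the multiplier $x\cdot\nabla u$ of Morawetz \cite{Morawetz}. In two dimensions it produces a term of one sign for \eqref{model}, at every amplitude. We deduce that the integral of $N(p)$ over a region $|x|\ge\eta t$ is at least $\kappa E$ for all large $t$. Therefore $W$ gains a fixed multiple of $E$ by time $1/\la$, uniformly in $\la$. This outweighs $W(0)$.

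\vskip 0.2cm
{\bf $\bullet$ Cancellation of the mass between two directions}
\vskip 0.1cm

For Theorem \ref{thm2} we test the equation with the difference of two real exponential plane waves, in directions where $Q_{1st}$ has opposite signs. The mass cancels in the difference. A weighted energy is added to restore monotonicity. If the theorem were false, the energy of a sequence of solutions would concentrate on the light cone, with a limiting angular distribution $\mu$. Global existence would force a singular potential of $\mu$ to be bounded above. We show that this is impossible for every probability measure $\mu$.

\vskip 0.2cm
Section \ref{sect2} contains the basic identities and the test functions. Section \ref{sect3} establishes the escape of energy, and Theorem \ref{thm1} is proved in Section \ref{sect4}. The measure $\mu$ is constructed in Section \ref{sect5}, and Theorem \ref{thm2} is proved in Section \ref{sect6}.

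\vskip 0.2cm
\noindent\textbf{Notations:}
\begin{itemize}
\item $r=|x|$ and $R=R(t)=t+M_0$. The number $r_0>0$ satisfies $\{r\le r_0\}\subset\cO$.
\item $\p=(\p_0,\p_1,\p_2)=(\p_t,\nabla)$ and $z=(z_0,z')\in\R\times\R^2$. Repeated Greek indices are summed over $0,1,2$, and repeated Latin indices over $1,2$.
\item Integrals in $x$ are over $\cK$ unless indicated, and $\|\cdot\|=\|\cdot\|_{L^2(\cK)}$. The function $u$ is extended by zero to $\cO$.
\item $C$ and $\kappa$ denote large and small positive constants, which may change from line to line.
\item $I_0$, $I_1$ and $K_0$ are the modified Bessel functions.
\end{itemize}

\section{Preliminaries}\label{sect2}

\subsection{Basic identities}

Define $H$ by $H'=G$ and $H(0)=0$. Then \eqref{model} is the special case $L=H(z_0)-\frac12|z'|^2$ of \eqref{general}. For a solution of \eqref{general}, set
\[
P^\alpha=L_{z_\alpha}(\p u),\qquad e=P^0\p_tu-L(\p u).
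\]
In the formulas below, $L$ and its derivatives are evaluated at $z=\p u$. Since $u\in C^2$ and $\p_\alpha P^\alpha=0$, the chain rule gives
\begin{align}
&\p_te+\p_i(P^i\p_tu)=0,\label{loc:e}\\
&\p_\alpha(P^\alpha u)=z\cdot L_z,\label{loc:u}\\
&\p_t(P^0x\cdot\nabla u)+\p_i(P^ix\cdot\nabla u-x_iL)=z'\cdot L_{z'}-2L.\label{loc:x}
\end{align}
For small $\p u$ we have
\begin{equation}\label{small}
e=\tfrac12|\p u|^2+O(|\p u|^3),\qquad P^i\p_tu=-\p_tu\,\p_iu+O(|\p u|^3).
\end{equation}

\begin{lemma}\label{lem:id}
Let $u$ solve \eqref{general}, with data vanishing for $r\ge M_0$. Then $u(t,x)=0$ for $r\ge R(t)$, and $E=\int e\,dx$ is constant. Moreover,
\begin{align}
\frac d{dt}\int P^0u\,dx&=\int z\cdot L_z\,dx,\label{id:u}\\
\frac d{dt}\int P^0x\cdot\nabla u\,dx&=\int(z'\cdot L_{z'}-2L)\,dx+\int_{\p\cK}(x\cdot\bn)(z\cdot L_z-L)\,dS.\label{id:x}
\end{align}
If $\p u$ vanishes identically at one time, then $u\equiv0$.
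\end{lemma}

\begin{proof}
Let $\eta>0$ and $|x_*|>M_0+(1+\eta)t_*$. The cone
\[
D=\{0\le t\le t_*,\ |x-x_*|\le(1+\eta)(t_*-t)\}
\]
lies in $\{r>M_0\}$. Let $t_1\le t_*$ be the largest time such that $\p u=0$ on $D\cap\{t\le t_1\}$. Suppose that $t_1<t_*$. By uniform continuity and \eqref{small}, there is $h>0$ such that on $D\cap\{t\le t_1+h\}$,
\[
e\ge\tfrac14|\p u|^2,\qquad |(P^1,P^2)\p_tu|\le(1+\eta)e.
\]
Integrating \eqref{loc:e} over truncations of $D$ shows that $\p u=0$ on this set, which is a contradiction. Hence $t_1=t_*$, and so $u(t_*,x_*)=0$. Letting $\eta\to0$ gives the first assertion.

On $\p\cK$ we have $u=\p_tu=0$ and $\nabla u=(\p_\bn u)\bn$. Integration of \eqref{loc:e}--\eqref{loc:x} over $\cK$ therefore gives the conservation of $E$, together with \eqref{id:u} and \eqref{id:x}.

Finally, suppose that $\p u(t_0)\equiv0$. Then $E=0$. For $t$ near $t_0$ the function $\p u(t)$ is uniformly small, so it vanishes by \eqref{small}. Thus the set of such times $t_0$ is both open and closed.
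\end{proof}

Since $u(t)\in H^1_0(\{r<R\})$, the Poincar\'e and Sobolev inequalities give
\begin{equation}\label{Poincare}
\|u(t)\|\le CR\|\nabla u(t)\|,\qquad \|u(t)\|_{L^4}\le CR^{1/2}\|\nabla u(t)\|.
\end{equation}

\subsection{Two elementary lemmas}

For problem \eqref{model}, let $f=G^{-1}$ on $J=G(I)$, and put
\[
\Phi(p)=\int_0^pf,\qquad N(p)=f(p)-p.
\]
If $v=f(p)$, then $H(v)+\Phi(p)=pv$. Hence $e=\Phi(p)+\frac12|\nabla u|^2$ with $p=G(\p_tu)$, in agreement with \eqref{energy}.

\begin{lemma}\label{lem:alg}
Assume \eqref{GN} and \eqref{ends}. There is $\kappa_0\in(0,1)$ such that for all $p\in J$,
\begin{equation}\label{alg1}
\Phi(p)\ge\kappa_0p^2,\qquad H(f(p))\ge\kappa_0\Phi(p),\qquad N(p)\ge\kappa_0\min\{p^2,|p|\}.
\end{equation}
Moreover, for every $\theta>0$ there is $C_\theta$ such that for all $p\in J$,
\begin{equation}\label{alg2}
p^2\le\theta\,\Phi(p)+C_\theta N(p).
\end{equation}
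\end{lemma}

\begin{proof}
Since $f'=c^2\circ f$, the function $f$ is increasing and convex. It satisfies $f(0)=0$, $f'(0)=1$ and $f''(0)=2c'(0)>0$. Thus $N$ is convex, with $N(0)=N'(0)=0$ and $N''(0)>0$. This gives the third inequality in \eqref{alg1}.

Let $p\ge0$. Then $f(p)\ge p$, and $\Phi(p)\le\frac12pf(p)$ by convexity. Hence $\frac12p^2\le\Phi(p)\le H(f(p))$.

Let $p<0$. By \eqref{ends}, $J$ is bounded below. Since $f$ is increasing and $f'(0)=1$, it follows that $\kappa|p|\le|f(p)|\le|p|$. Hence $\frac\kappa2p^2\le\Phi(p)\le\frac12p^2$. Also $H''\ge1$ on $(v_-,0]$, so
\[
H(f(p))\ge\tfrac12f(p)^2\ge\kappa^2\Phi(p).
\]
This proves \eqref{alg1}.

On bounded subsets of $J$, \eqref{alg2} follows from \eqref{alg1}. If $J$ is unbounded, then $v_+=\infty$, because $G(v)\le v$ for $v>0$. In that case $f'(p)\to\infty$ by \eqref{ends}, and so $\Phi(p)/p^2\to\infty$ as $p\to\infty$. This gives \eqref{alg2} for large $p$.
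\end{proof}

The next lemma plays the role of the blowup lemmas for damped differential inequalities in \cite{LiZhou}.

\begin{lemma}\label{lem:ode}
Let $a,b,y>0$, and let $Y\in C^1([1,S))$ be nondecreasing with $Y(1)\ge y$. Suppose that for $2\le s<S$,
\[
Y'(s)\ge\frac{aY(s-1)^2}{\sqrt{1+s}},\qquad Y(s-1)\le b\sqrt{1+s}.
\]
Then $S\le C(1+1/y)^2$, where $C$ depends only on $a$ and $b$.
\end{lemma}

\begin{proof}
Define $s_0=1$ and
\[
\sqrt{1+s_{k+1}}=\sqrt{2+s_k}+\frac1{2^kay}.
\]
Suppose that $Y(s_k)\ge2^ky$ and $s_{k+1}<S$. Integrating the first inequality over $[s_k+1,s_{k+1}]$ gives $Y(s_{k+1})\ge2^{k+1}y$. By induction, $Y(s_k)\ge2^ky$ whenever $s_k<S$.

We also have $\sqrt{1+s_k}\le2+k+2/(ay)$. If $s_k+1<S$, the second inequality therefore yields
\[
2^ky\le b\Big(3+k+\frac2{ay}\Big).
\]
This fails for some integer $k\le C(1+1/y)$. For that $k$ we obtain $S\le s_k+1\le C(1+1/y)^2$.
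\end{proof}

\subsection{The test functions}

We recall some standard facts. The function $I_0$ is increasing, with $1\le I_0(y)\le e^y$ and $I_0(y)=1+O(y^2)$ as $y\to0$. The function $K_0$ is positive and decreases to zero, with $K_0(y)=\ln(1/y)+O(1)$ as $y\to0$. Moreover, $(yI_1)'=yI_0$ and $I_1(y)\le Cy^{-1/2}e^y$. Consequently, for $\la M_0\le1$ and $\omega\in\SS^1$,
\begin{equation}\label{volume}
\int_{\{r\le R(t)\}}e^{\la(x\cdot\omega-t)}dx=e^{-\la t}\int_{\{r\le R(t)\}}I_0(\la r)\,dx\le C\la^{-2}\sqrt{1+\la t},
\end{equation}
where the integrals are over discs in $\R^2$.

For $\la>0$ and a smooth function $g$ on $\p\cK$, let $\mathcal E_\la g$ denote the $H^1(\cK)$ solution of $\Delta w=\la^2w$ with boundary value $g$. It is smooth on $\overline\cK$ and tends to zero at infinity.

\begin{lemma}\label{lem:phi}
The function $\phi_\la=I_0(\la r)-\mathcal E_\la\big(I_0(\la r)|_{\p\cK}\big)$ solves $\Delta\phi_\la=\la^2\phi_\la$, vanishes on $\p\cK$, and satisfies $0\le\phi_\la\le I_0(\la r)$. For every $\eta>0$ there is $\la_0>0$ such that for $0<\la\le\la_0$,
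\begin{equation}\label{phi}
\phi_\la(x)\le\frac{C}{\ln(1/\la)}\quad\text{if }r\le M_0,\qquad\qquad\phi_\la(x)\ge\frac12\quad\text{if }\la r\ge\eta.
\end{equation}
\end{lemma}

\begin{proof}
Write $w=I_0(\la r)-\phi_\la$. On $\p\cK$ we have $r_0\le r\le M_0$ and $1\le w\le I_0(\la M_0)$. The maximum principle therefore gives
\[
\frac{K_0(\la r)}{K_0(\la r_0)}\le w\le I_0(\la M_0)\frac{K_0(\la r)}{K_0(\la M_0)}\qquad\text{in }\cK.
\]
In particular $\phi_\la\le I_0(\la r)$. Since $\phi_\la\to\infty$ at infinity, the maximum principle also gives $\phi_\la\ge0$.

For $r\le M_0$ and small $\la$,
\[
\phi_\la\le I_0(\la M_0)-\frac{K_0(\la M_0)}{K_0(\la r_0)}\le\frac C{\ln(1/\la)}.
\]
For $\la r\ge\eta$,
\[
\phi_\la\ge1-\frac{I_0(\la M_0)K_0(\eta)}{K_0(\la M_0)},
\]
and the right hand side tends to $1$ as $\la\to0$.
\end{proof}

\begin{lemma}\label{lem:chi}
For $\omega_\pm\in\SS^1$ and $0<\la\le1$, the function $\chi_\la=\mathcal E_\la\big((e^{\la x\cdot\omega_+}-e^{\la x\cdot\omega_-})|_{\p\cK}\big)$ satisfies
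\[
|\chi_\la|+|\nabla\chi_\la|\le C\la\qquad\text{on }\cK,
\]
where $C$ depends only on $\cO$.
\end{lemma}

\begin{proof}
The boundary value is $O(\la)$ in $C^3(\p\cK)$. The maximum principle gives the bound for $\chi_\la$. The bound for the gradient then follows from the interior and boundary Schauder estimates on balls of fixed radius, which are uniform for $0<\la\le1$.
\end{proof}

\section{Escape of energy}\label{sect3}

In this section and the next, $u$ solves \eqref{model} on $[0,T)$, with $E>0$ and $p=G(\p_tu)$. Constants depend only on $c$, $I$, $\cO$ and $M_0$. By \eqref{alg1} and the conservation of energy,
\begin{equation}\label{L2}
\|p(t)\|+\|\nabla u(t)\|\le C\sqrt E.
\end{equation}

\begin{proposition}\label{prop:escape}
There are constants $\eta,\kappa_1\in(0,1)$ and $t_0>0$ such that
\begin{equation}\label{escape}
\int_{\{r\ge\eta t\}}N(p(t,x))\,dx\ge\kappa_1E\qquad\text{for }t_0\le t<T.
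\end{equation}
\end{proposition}

\begin{proof}
For $L=H(z_0)-\frac12|z'|^2$ we have $P^0=p$ and
\[
z'\cdot L_{z'}-2L=-2H,\qquad z\cdot L_z=H+\Phi-|\nabla u|^2.
\]
On the boundary, $z\cdot L_z-L=-\frac12(\p_\bn u)^2$. Put $a=\kappa_0/2$ and
\[
\mathcal M(t)=-\int p\,(x\cdot\nabla u+au)\,dx.
\]
By \eqref{id:u} and \eqref{id:x},
\[
\mathcal M'(t)=\int\big((2-a)H-a\Phi+a|\nabla u|^2\big)dx+\frac12\int_{\p\cK}(x\cdot\bn)(\p_\bn u)^2dS.
\]
The boundary term is nonnegative because $\cO$ is star-shaped. By \eqref{alg1}, $(2-a)H\ge2a\Phi$. Hence $\mathcal M'\ge aE$. Also $|\mathcal M(0)|\le CE$ by \eqref{Poincare} and \eqref{L2}. It follows that
\begin{equation}\label{Mlower}
\mathcal M(t)\ge aEt-CE.
\end{equation}

Next we bound $\mathcal M$ from above. Let $t\ge M_0$ and $0<\eta<1$. H\"older's inequality and \eqref{Poincare} give
\[
\|x\cdot\nabla u+au\|_{L^2(r\le\eta t)}\le\eta t\|\nabla u\|+C(\eta t)^{1/2}\|u\|_{L^4}\le C\eta^{1/2}t\sqrt E.
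\]
On the whole domain, $\|x\cdot\nabla u+au\|\le Ct\sqrt E$. Therefore
\begin{equation}\label{Mupper}
\mathcal M(t)\le C\eta^{1/2}Et+Ct\sqrt E\,\|p(t)\|_{L^2(r\ge\eta t)},
\end{equation}
with $C$ independent of $\eta$.

Fix $\eta$ so small that $C\eta^{1/2}\le a/4$. Comparing \eqref{Mlower} with \eqref{Mupper}, we find $t_0$ and $\kappa$ such that
\[
\int_{\{r\ge\eta t\}}p^2\,dx\ge\kappa E\qquad\text{for }t_0\le t<T.
\]
Since $\int\Phi(p)\,dx\le E$, inequality \eqref{alg2} with $\theta=\kappa/2$ now gives \eqref{escape}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sect4}

\subsection{The weighted mass}

We use the time variable $s=\la t$, which ranges over $[0,S)$ with $S=\la T$. Set $\psi=e^{-\la t}\phi_\la$ and
\[
A(s)=\int p\,\psi\,dx,\qquad W(s)=\int(p+\la u)\psi\,dx,\qquad n(s)=\int N(p)\psi\,dx\ge0.
\]
Both $u$ and $\psi$ vanish on $\p\cK$, and $u(t)$ has compact support. Hence $\int\psi\Delta u\,dx=\la^2\int\psi u\,dx$. From \eqref{system} we obtain
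\begin{equation}\label{ODE}
\frac{dW}{ds}=n,\qquad\frac{dA}{ds}+2A=W.
\end{equation}

\begin{lemma}\label{lem:positive}
Let $w=\kappa_1E/16$. There is a constant $C_1$ such that, for
\begin{equation}\label{lambda}
\la=\exp\big(-C_1(1+E^{-1/2})\big),
\end{equation}
we have $\la M_0\le1$ and $|A(0)|,|W(0)|\le w/10$. If in addition $S>1$, then $W(1)\ge w$.
\end{lemma}

\begin{proof}
Take $C_1$ so large that $\la M_0\le1$, $2\la t_0\le1$, and \eqref{phi} holds with $\eta/2$ in place of $\eta$. Here $\eta$ and $t_0$ are given by Proposition \ref{prop:escape}. By \eqref{Poincare}, \eqref{L2} and the first bound in \eqref{phi},
\[
|A(0)|+|W(0)|\le\frac{C\sqrt E}{\ln(1/\la)}\le\frac{CE}{C_1}.
\]
This is at most $w/10$ after increasing $C_1$.

Let $\frac12\le s\le1$ and $r\ge\eta t$. Then $\la r\ge\eta/2$, so $\psi\ge\frac12e^{-s}\ge\frac16$. Proposition \ref{prop:escape} gives $n(s)\ge\kappa_1E/6$ on $[\frac12,1]$. Hence
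\[
W(1)\ge-\frac w{10}+\frac{\kappa_1E}{12}\ge w.\qedhere
\]
\end{proof}

\subsection{Positive weighted mass forces blowup}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\la$ be given by \eqref{lambda}. If $S\le2$, then \eqref{lifespan} holds. Assume therefore that $S>2$, and let $2\le s<S$.

By \eqref{ODE}, $W$ is nondecreasing. Thus $W\ge-w/10$ on $[0,s-1]$, and $W\ge W(s-1)\ge w$ on $[s-1,s]$. Solving the second equation in \eqref{ODE}, we get
\begin{equation}\label{AW}
\begin{split}
A(s)&=e^{-2s}A(0)+\int_0^se^{-2(s-\sigma)}W(\sigma)\,d\sigma\\
&\ge-\frac{3w}{20}+\frac{1-e^{-2}}2\,W(s-1)\ \ge\ \frac14W(s-1).
\end{split}
\end{equation}

Put $m(s)=\la^{-2}\sqrt{1+s}$. The function $p(t)$ is supported in $\{r\le R(t)\}$. On this set $\psi\le C$, and the integral of $\psi$ is at most $Cm(s)$ by \eqref{volume}. Hence \eqref{L2} gives
\[
A(s)\le C\sqrt{E\,m(s)}.
\]
At $s=2$, this and \eqref{AW} show that $E\le C\la^{-2}$. Consequently
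\begin{equation}\label{Am}
A(s)\le Cm(s)\qquad\text{for }2\le s<S.
\end{equation}

Now split the integral defining $A$ into the parts where $|p|\le1$ and $|p|>1$. The last inequality in \eqref{alg1} and the Cauchy--Schwarz inequality yield
\[
A\le C\sqrt{nm}+Cn.
\]
Thus either $n\ge\kappa A^2/m$ or $n\ge\kappa A$. By \eqref{Am}, we have $n\ge\kappa A^2/m$ in both cases.

Combining this with \eqref{ODE}, \eqref{AW} and \eqref{Am}, we see that $Y=\la^2W$ satisfies
\[
Y'(s)\ge\frac{\kappa Y(s-1)^2}{\sqrt{1+s}},\qquad Y(s-1)\le C\sqrt{1+s},\qquad Y(1)\ge\la^2w.
\]
Lemma \ref{lem:ode} gives
\[
T=\frac S\la\le\frac C\la\Big(1+\frac1{\la^2E}\Big)^2.
\]
Since $E^{-1}\le\exp(2E^{-1/2})$, the bound \eqref{lifespan} follows from \eqref{lambda}.
\end{proof}

\section{Distribution of energy at small amplitude}\label{sect5}

We now turn to problem \eqref{general}. In this section and the next, constants depend only on $L$ and $\cO$ unless stated otherwise. In particular they do not depend on $M_0$.

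Let $u$ be a global solution with $|\p u|\le\delta$. If $\delta$ is small enough, then \eqref{small} gives
\begin{equation}\label{coercive}
\tfrac14|\p u|^2\le e\le|\p u|^2.
\end{equation}
We write $\xi=x/r$ and $\tilde\xi=(-1,\xi)$. The following is Morawetz's dilation estimate \cite{Morawetz}, with the nonlinear errors retained.

\begin{lemma}\label{lem:dilation}
If $\delta$ is small enough, then for all $t\ge0$,
\begin{equation}\label{dilation}
\int\Big[\Big(1-\frac rR\Big)|\p u|^2+|\nabla u+\xi\,\p_tu|^2\Big]dx\le C\Big(\frac{M_0}R+\delta\Big)E.
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
\mathcal D(t)=RE+\int P^0\Big(x\cdot\nabla u+\frac u2\Big)dx.
\]
By Lemma \ref{lem:id},
\[
\mathcal D'(t)=\frac32\int(z\cdot L_z-2L)\,dx+\int_{\p\cK}(x\cdot\bn)(z\cdot L_z-L)\,dS.
\]
The first integrand is $O(|\p u|^3)$. On the boundary,
\[
z\cdot L_z-L=-\tfrac12(\p_\bn u)^2+O(|\p_\bn u|^3)\le0.
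\]
Together with \eqref{Poincare}, this gives $\mathcal D(t)\le C(M_0+\delta t)E$.

Replacing $e$ by $\frac12|\p u|^2$ and $P^0$ by $\p_tu$ changes $\mathcal D$ by $O(\delta RE)$, again by \eqref{Poincare}. Since $\int u\,\p_ru\,dx=-\int\frac{u^2}{2r}dx$, the resulting quadratic expression equals
\[
\int\Big[\frac{R-r}2|\p u|^2+\frac r2\Big(\p_tu+\p_ru+\frac u{2r}\Big)^2+\frac r2\big(|\nabla u|^2-(\p_ru)^2\big)+\frac{u^2}{8r}\Big]dx.
\]
Every term is nonnegative on the support of $u$. Note that
\[
|\nabla u+\xi\,\p_tu|^2=(\p_tu+\p_ru)^2+|\nabla u|^2-(\p_ru)^2\le2|\p u|^2.
\]
It follows that the integrals of $(R-r)|\p u|^2$ and of $r|\nabla u+\xi\p_tu|^2$ are at most $C(M_0+\delta R)E$. The same then holds for $(R-r)|\nabla u+\xi\p_tu|^2$. Dividing by $R$ gives \eqref{dilation}.
\end{proof}

\begin{proposition}\label{prop:measure}
Let $u_k$ be global solutions of \eqref{general} with $|\p u_k|\le\delta_k\to0$, energies $E_k>0$, and data supported in $\{r\le M_k\}$, where $M_k\ge1$. Let $\la_k>0$ satisfy $\la_kM_k\to0$. After passing to a subsequence, there is a probability measure $\mu$ on $\SS^1$ such that
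\begin{equation}\label{limit}
\lim_{k\to\infty}\frac1{E_k}\int g(\la_kx)\,B(\p u_k,\p u_k)(s/\la_k,x)\,dx=\int_{\SS^1}g(s\xi)\,B(\tilde\xi,\tilde\xi)\,d\mu(\xi)
\end{equation}
for every $s>0$, every $g\in C(\R^2)$ and every bilinear form $B$ on $\R^3$.
\end{proposition}

\begin{proof}
Let $e_k$ and $P_k^\alpha$ be the quantities associated with $u_k$. Let $\mu_{k,s}$ be the image of the probability measure $E_k^{-1}e_k(s/\la_k,x)dx$ under the map $x\mapsto x/r$.

Fix $s>0$ and take $t=s/\la_k$. Then $\la_kR\to s$, and the right hand side of \eqref{dilation} is $o(E_k)$. The second term on the left of \eqref{dilation} shows that
\[
\|\p u_k+\tilde\xi\,\p_tu_k\|^2=o(E_k).
\]
Since $|\tilde\xi|^2=2$, we deduce from \eqref{small} that
\[
\big\|B(\p u_k,\p u_k)-B(\tilde\xi,\tilde\xi)e_k\big\|_{L^1}=o(E_k).
\]
The first term in \eqref{dilation} shows that, for every $\theta>0$, the energy in $\{|\la_kr-s|\ge\theta\}$ is $o(E_k)$. Moreover, $\la_kr\le s+o(1)$ on the support, and $g$ is uniformly continuous on bounded sets. Therefore
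\begin{equation}\label{prelimit}
\frac1{E_k}\int g(\la_kx)B(\p u_k,\p u_k)\,dx-\int_{\SS^1}g(s\xi)B(\tilde\xi,\tilde\xi)\,d\mu_{k,s}\longrightarrow0.
\end{equation}

Choose a subsequence along which $\mu_{k,1}$ converges weakly to some $\mu$. It remains to show that $\mu_{k,s}$ has the same limit for every $s>0$.

Let $0<s_1<s_2$ and $h\in C^\infty(\SS^1)$. Take $g\in C^\infty(\R^2)$ with $g(y)=h(y/|y|)$ for $|y|\ge s_1/2$. By \eqref{loc:e} and \eqref{small}, at $t=s/\la_k$,
\begin{align*}
\frac d{ds}\,\frac1{E_k}\int g(\la_kx)e_k\,dx&=\frac1{E_k}\int(\p_ig)(\la_kx)P_k^i\p_tu_k\,dx\\
&=-\frac1{E_k}\int(\p_ig)(\la_kx)\,\p_tu_k\,\p_iu_k\,dx+O(\delta_k).
\end{align*}
This expression is bounded uniformly in $k$ and $s$. For $s\in[s_1,s_2]$ it tends to zero by \eqref{prelimit}, because $\xi\cdot\nabla g(s\xi)=0$. Integrating over $[s_1,s_2]$ and applying \eqref{prelimit} at the two endpoints, we obtain
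\[
\int h\,d\mu_{k,s_2}-\int h\,d\mu_{k,s_1}\to0.
\]
This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sect6}

\subsection{A necessary condition for global existence}

Write $P^0=\p_tu+F^0$ and $P^i=-\p_iu+F^i$. By \eqref{Lagr}, for $a\in\R^3$,
\begin{equation}\label{F}
a\cdot F:=a_\alpha F^\alpha=\tfrac12Q(a,\p u,\p u)+O(|a||\p u|^3).
\end{equation}

\begin{proposition}\label{prop:necessary}
Let $\omega_\pm\in\SS^1$ satisfy $\pm Q_{1st}(\omega_\pm)>0$, and put $\psi_\pm=e^{\la(x\cdot\omega_\pm-t)}$. There are $K,\delta_1>0$, depending on $\omega_\pm$, with the following property. If $u$ is a global solution of \eqref{general} with $|\p u|\le\delta_1$, and $0<\la\le1/M_0$, then the function
\[
Z(t)=\la\int_0^t\!\!\int\big(\psi_+\,\tilde\omega_+\cdot F-\psi_-\,\tilde\omega_-\cdot F\big)\,dx\,dt'-K\int(\psi_++\psi_-)\,e(t,x)\,dx
\]
satisfies
\begin{equation}\label{necessary}
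Z(t)\le C_0\big(E+\la M_0^2\sqrt E\big)\qquad\text{for all }t\ge0.
\end{equation}
The constant $C_0$ depends only on $L$ and $\cO$, and not on $\omega_\pm$.
\end{proposition}

\begin{proof}
\emph{Step 1: monotonicity of $Z$.} By \eqref{loc:e} and \eqref{small},
\[
\frac d{dt}\int\psi_\pm e\,dx=-\la\int\psi_\pm\Big(\frac12|\nabla u+\omega_\pm\p_tu|^2+O(|\p u|^3)\Big)dx.
\]
Hence, by \eqref{F},
\[
Z'(t)=\la\sum_\pm\int\psi_\pm\Big(q_\pm(\p u)+O\big((1+K)|\p u|^3\big)\Big)dx,
\]
where
\[
q_\pm(z)=\pm\frac12Q(\tilde\omega_\pm,z,z)+\frac K2|z'+\omega_\pm z_0|^2.
\]
The form $|z'+\omega_\pm z_0|^2$ is nonnegative, and its kernel is the line $\R\tilde\omega_\pm$. On this line the first term of $q_\pm$ is positive definite, by the choice of $\omega_\pm$. So both forms $q_\pm$ are positive definite when $K$ is large. Fix such a $K$, and then take $\delta_1$ small. We obtain
\begin{equation}\label{Zmono}
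Z'(t)\ge\kappa\la\int(\psi_++\psi_-)|\p u|^2dx,
\end{equation}
where $\kappa$ depends on $\omega_\pm$.

\emph{Step 2: comparison with a linear functional.} With $\chi_\la$ as in Lemma \ref{lem:chi}, set
\[
\psi=\psi_+-\psi_--e^{-\la t}\chi_\la,\qquad W(t)=\int(P^0+\la u)\psi\,dx.
\]
Then $\Box\psi=0$, $\p_t\psi=-\la\psi$, and $\psi=0$ on $\p\cK$. We have the identity
\[
\p_t(P^0\psi-u\,\p_t\psi)+\p_i(P^i\psi+u\,\p_i\psi)=F^\alpha\p_\alpha\psi.
\]
There is no boundary flux, since $u=\psi=0$ on $\p\cK$. Hence
\[
W'(t)=\la\int\big(\psi_+\,\tilde\omega_+\cdot F-\psi_-\,\tilde\omega_-\cdot F\big)dx-\int F^\alpha\p_\alpha(e^{-\la t}\chi_\la)\,dx.
\]
By Lemma \ref{lem:chi}, the last integral is $O(\la e^{-\la t}E)$. Its integral over $[0,\infty)$ is therefore $O(E)$.

At $t=0$ we have $|\psi|\le C\la M_0$ on the support of the data. With \eqref{Poincare} this gives $|W(0)|\le C\la M_0^2\sqrt E$. Since $e\ge0$, we conclude that for a suitable $C_0$ depending only on $L$ and $\cO$,
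\begin{equation}\label{YW}
Y(t):=Z(t)-C_0\big(E+\la M_0^2\sqrt E\big)\le W(t).
\end{equation}

\emph{Step 3: a Riccati inequality.} Suppose that $Y(t_1)>0$ for some $t_1$. In this step the constants may depend on $u$, $\la$ and $\omega_\pm$. By \eqref{Zmono}, $Y(t)\ge Y(t_1)$ for $t\ge t_1$.

The contribution of $e^{-\la t}\chi_\la$ to $W(t)$ is $O((1+t)^2e^{-\la t})$. It is therefore at most $Y(t)/2$ for large $t$. Since $\la\psi_\pm=\omega_\pm\cdot\nabla\psi_\pm$, integration by parts gives
\[
\la\int|u|\psi_\pm\,dx\le\int|\nabla u|\psi_\pm\,dx.
\]
Using \eqref{YW}, \eqref{volume} and \eqref{Zmono}, we find that for large $t$,
\[
Y(t)\le C\int(\psi_++\psi_-)|\p u|\,dx\le C(1+t)^{1/4}\,Y'(t)^{1/2}.
\]
Thus $(1/Y)'\le-\kappa(1+t)^{-1/2}$ for all large $t$. This is impossible for a positive function $Y$. Hence $Y\le0$, which is \eqref{necessary}.
\end{proof}

\subsection{A singular potential}

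Let $\mu$ be a probability measure on $\SS^1$. Let $\Omega_\mu$ be the set of all $\omega\in\SS^1$ with $Q_{1st}(\omega)\ne0$ and $\mu(\{\omega\})=0$. For $\omega\in\Omega_\mu$, define
\begin{equation}\label{Lambda}
\Lambda(\omega)=\sgn Q_{1st}(\omega)\int_{\SS^1}\frac{Q(\tilde\omega,\tilde\xi,\tilde\xi)}{|\omega-\xi|^2}\,d\mu(\xi).
\end{equation}
After multiplication by the sign, the integrand is positive for $\xi$ near $\omega$ and bounded elsewhere. So $\Lambda(\omega)$ is well defined in $(-\infty,+\infty]$.

\begin{lemma}\label{lem:potential}
If all zeros of $Q_{1st}$ are simple, then $\sup_{\Omega_\mu}\Lambda=+\infty$.
\end{lemma}

\begin{proof}
Suppose first that $\mu(\{Q_{1st}\ne0\})>0$. Then there is a closed arc $\Gamma$ on which $Q_{1st}\neq0$ and whose interior has positive measure. For $\omega\in\Gamma$ and $\xi\in\SS^1\setminus\{\omega\}$,
\[
\sgn Q_{1st}(\omega)\,\frac{Q(\tilde\omega,\tilde\xi,\tilde\xi)}{|\omega-\xi|^2}\ge\frac\kappa{|\omega-\xi|^2}-C.
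\]
We have $\int_\Gamma|\omega-\xi|^{-2}d\omega=\infty$ for every $\xi\in\Gamma$, and $\Gamma\setminus\Omega_\mu$ is countable. By Tonelli's theorem, $\int_\Gamma\Lambda\,d\omega=+\infty$. Hence $\Lambda$ is not bounded above.

In the remaining case, $\mu$ is carried by the finite set of zeros of $Q_{1st}$. Write $\omega(\theta)=(\cos\theta,\sin\theta)$ and $q(\theta)=Q_{1st}(\omega(\theta))$. Let $\xi_0=\omega(\theta_0)$ be an atom of $\mu$. Then $q(\theta_0)=0$ and $q'(\theta_0)\ne0$. For $\omega=\omega(\theta_0+h)$, the symmetry of $Q$ gives
\[
Q(\tilde\omega,\tilde\xi_0,\tilde\xi_0)=\tfrac13q'(\theta_0)h+O(h^2).
\]
For small $h\neq0$ we also have $\omega\in\Omega_\mu$, $\sgn Q_{1st}(\omega)=\sgn(q'(\theta_0)h)$, and $|\omega-\xi_0|^2=h^2+O(h^4)$. The other atoms contribute a bounded amount. Therefore
\[
\Lambda(\omega)=\frac{\mu(\{\xi_0\})\,|q'(\theta_0)|}{3|h|}+O(1)\longrightarrow+\infty\qquad\text{as }h\to0.\qedhere
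\]
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that no such $\delta_0$ exists. After translations in time, we obtain global solutions $u_k$ with $|\p u_k|\le\delta_k\to0$. By Lemma \ref{lem:id}, their data are nonzero and are supported in discs $\{r\le M_k\}$, which we take large enough to contain $\cO$ in their interior and to have $M_k\ge1$. By \eqref{coercive}, $E_k>0$ for large $k$. Choose $\la_k>0$ such that
\[
\la_kM_k\to0,\qquad\la_kM_k^2E_k^{-1/2}\to0.
\]
Let $\mu$ be the measure given by Proposition \ref{prop:measure}.

Fix $\omega_\pm\in\Omega_\mu$ with $\pm Q_{1st}(\omega_\pm)>0$, and fix $S>0$. For large $k$, Proposition \ref{prop:necessary} applies to $u_k$ with $\la=\la_k$ and $t=S/\la_k$. Divide \eqref{necessary} by $E_k$ and let $k\to\infty$. The weights $\psi_\pm$ are uniformly bounded on the supports. So we may use \eqref{small}, \eqref{F}, \eqref{limit} and dominated convergence in $s=\la_kt'$. With $d_\pm(\xi)=1-\omega_\pm\cdot\xi=\frac12|\omega_\pm-\xi|^2$, the result is
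\begin{equation}\label{final}
\sum_\pm\int_{\SS^1}\Big[\pm Q(\tilde\omega_\pm,\tilde\xi,\tilde\xi)\,\frac{1-e^{-Sd_\pm}}{2d_\pm}-Ke^{-Sd_\pm}\Big]d\mu\le C_0.
\end{equation}

Now let $S\to\infty$. The terms containing $K$ tend to zero, because $\omega_\pm$ are not atoms of $\mu$. For the other terms we use monotone convergence near $\omega_\pm$ and dominated convergence elsewhere. This gives
\begin{equation}\label{bounded}
\Lambda(\omega_+)+\Lambda(\omega_-)\le C_0
\end{equation}
for all $\omega_\pm\in\Omega_\mu$ with $\pm Q_{1st}(\omega_\pm)>0$.

Since $Q_{1st}$ has a simple zero, it takes both signs on $\Omega_\mu$. Also $\Lambda>-\infty$ everywhere on $\Omega_\mu$. Fixing one of the two directions in \eqref{bounded} and varying the other, we see that $\Lambda$ is bounded above on $\Omega_\mu$. This contradicts Lemma \ref{lem:potential}, and Theorem \ref{thm2} is proved.
\end{proof}

\end{document}
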